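\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathbf M}
\newcommand{\CalC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\crs}{crs}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Braids, mapping class groups, and arbitrary homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song and Tillmann proved that the Dehn twist homomorphism from the braid group to the mapping class group is trivial in stable homology. We prove that every homomorphism $\beta_\infty\to\Gamma_\infty$ has this property, and indeed is null-homotopic after plus construction. The same holds for every homomorphism $\beta_n\to\Gamma_{g,1}$ with $n\ge32$ and $2\le g\le (n-2)^2/24$. The main tool is a structure theorem: after removal of a central factor, commuting generators act on disjoint subsurfaces. In an appendix we embed $\beta_n$ in genus $7\binom n2$ non-trivially in stable homology. So the quadratic growth of the bound is optimal, and an expectation of B\"odigheimer and Tillmann fails for large genus.
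\end{abstract}

\section{Introduction}

Write $\beta_n$ for the braid group on $n$ strands, with Artin generators $\sigma_1,\dots,\sigma_{n-1}$. Write $\Gamma_{g,b}$ for the mapping class group of the oriented surface $\Sigma_{g,b}$ of genus $g$ with $b$ boundary circles, and put $\Gamma_g=\Gamma_{g,0}$. Sending the $\sigma_i$ to the Dehn twists along a chain of curves gives a homomorphism
$$
\phi:\beta_{2g}\longrightarrow\Gamma_{g,1},
$$
and in the limit a homomorphism from $\beta_\infty=\bigcup\beta_n$ to $\Gamma_\infty=\bigcup\Gamma_{g,1}$. Song and Tillmann \cite{ST} showed that the latter vanishes on homology in positive degrees, which settled a conjecture of Harer. We show that no property of $\phi$ is needed for this.

\begin{thm}\label{main}
For every homomorphism $\rho:\beta_\infty\to\Gamma_\infty$, the induced map $B\beta_\infty\to B\Gamma_\infty^+$ is null-homotopic. In particular $\rho$ induces zero on homology in all positive degrees, with any constant coefficients.
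\end{thm}

For finitely many strands the answer depends on the genus.

\begin{thm}\label{finite}
Let $n\ge32$, $2\le g\le(n-2)^2/24$ and $b\ge0$. For every homomorphism $\rho:\beta_n\to\Gamma_{g,b}$, the composite of $B\rho$ with the Madsen--Tillmann map $B\Gamma_{g,b}\to\Omega^\infty MTSO(2)$ is null-homotopic. Hence $\rho$ induces zero on homology with any constant coefficients in degrees $0<*\le(2g-2)/3$.
\end{thm}

\begin{thm}\label{sharp}
For $n\ge4$ and $g=7\binom n2$ there is an embedding $\psi:\beta_n\to\Gamma_{g,1}$ for which $H_3(\beta_n;\F_2)\to H_3(\Gamma_\infty;\F_2)$ is non-zero. If $n\ge8$, then $H_6(\beta_n;\Z)\to H_6(\Gamma_\infty;\Z)$ is non-zero as well.
\end{thm}

Thus the least genus in which $\beta_n$ can be seen by stable homology grows quadratically in $n$.

\medskip\noindent{\bf 1.4 Background:}
The proof in \cite{ST} shows that $\phi$ induces a double loop map $\Omega^2S^3\simeq B\beta_\infty^+\to B\Gamma_\infty^+$. Such a map is null because the source is free on a circle and the target is simply connected. Other proofs were given by Segal and Tillmann \cite{SeT} and by Song \cite{So}. B\"odigheimer and Tillmann \cite{BT} proved the same vanishing, in the range $*\le(2g-2)/3$, for $\phi$ and for five families of embeddings which do not send generators to Dehn twists; see also \cite{JS}. They remark that vanishing may be expected for all maps from a braid group to the mapping class group of an orientable surface. Theorems \ref{main}--\ref{sharp} confirm this for the stable groups and in subquadratic genus, and disprove it in general.

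Each of these earlier arguments builds a multiplicative structure adapted to one given family. In each family the genus is linear in $n$, so Theorem \ref{finite} covers it for large $n$. Bianchi \cite{Bi} extended the result for $\phi$ in a different direction, to symplectic coefficients. We do not treat twisted coefficients, nor the question raised in \cite{BT} of what $\phi$ does outside the stable range.

Homomorphisms $\beta_n\to\Gamma_g$ have been classified for $g\le n/2$ by Castel \cite{Ca}, and for $g<n-2$ and large $n$ by Chen and Mukherjea \cite{CM}. We know of no classification in the range of Theorem \ref{finite}, and we do not need one.

\medskip\noindent{\bf 1.5 Strategy:}
The freeness of $\Omega^2S^3$ is used only through a consequence of its stable splitting: a generalised cohomology class on $B\beta_n$ is constant if, on each cabling subgroup $\Z^m\rtimes\beta_m$, it is pulled back from $\beta_m$ (Section 3). By the Madsen--Weiss theorem, the map to be studied is such a class. We compute it on these subgroups by cutting the surface along the supports of the images of $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$. Each support contributes the class of a surface bundle over a $3$-torus, and all such classes are constant (Section 4). These ingredients are put together in Section 5.

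\medskip\noindent{\bf 1.6 Local homomorphisms:}
For the cutting to be possible, the supports must be disjoint. In Section 2 we prove that this can always be arranged, in the range of our theorems, by dividing every generator by one element that centralises the image. The starting point is the total symmetry of the set $\{\sigma_1,\sigma_3,\dots\}$, as exploited by Kordek and Margalit \cite{KM}. Chen and Mukherjea \cite[Proposition 3.1]{CM} used it to sort reduction curves into types under a quadratic bound on the genus. We extend their count to the action on the complementary pieces and to the twisting numbers.

\section{Definition and existence of local homomorphisms}

Let $S=\Sigma_{g,0}$ with $g\ge2$. All diffeomorphisms of surfaces preserve orientation. For a subsurface $X$, the group $\Diff(X)$ is allowed to move and permute boundary circles. The \emph{pieces} of a multicurve are the components of the complement of disjoint open annuli around its curves.

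Each $f\in\Gamma_g$ has a canonical reduction system $\crs(f)$, see \cite{BLM,FM}. It consists of those curves with finite $f$-orbit which cross no curve with finite $f$-orbit. On each of its pieces, some power of $f$ is trivial or pseudo-Anosov. Commuting elements have disjoint systems and preserve each other's.

Call a compact subsurface $U\subset S$ \emph{admissible} if its boundary circles are essential and all complementary components have negative Euler characteristic. The components of $U$ are then annuli or have negative Euler characteristic, and no two are isotopic. A union of components of $U$ is again admissible. Put $\Gamma(U)=\pi_0\Diff(U\text{ rel }\partial U)$.

A piece of $\crs(f)$ is \emph{inert} if $f$ preserves it and is isotopic to the identity on it. The \emph{support} $\supp f$ is the closure of the complement of the inert pieces. It is admissible and well defined up to isotopy. Moreover $f$ comes from $\Gamma(\supp f)$, and $\supp(xfx^{-1})=x(\supp f)$.

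\begin{lem}\label{supports}
Let $U$ be admissible.
\begin{enumerate}
\item[(i)] The map $\Gamma(U)\to\Gamma_g$ is injective.
\item[(ii)] If $f\in\Gamma(U)$, then $\supp f$ can be isotoped into $U$.
\item[(iii)] If $U=U'\sqcup U''$, $f'\in\Gamma(U')$ and $f''\in\Gamma(U'')$, then $\supp f'\sqcup\supp f''$ is admissible and is the support of $f'f''$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An element of the kernel is trivial in $\pi_0\Diff(X)$ for each non-annular component $X$ of $U$. It is therefore a multitwist along the boundary circles of these components and the cores of the annuli. These curves are essential and pairwise non-isotopic, so all exponents vanish.

(ii) Let $Y$ be a complementary component of $U$. As $f$ fixes every curve in $Y$, the surface $Y$ lies in a piece of $\crs(f)$. On that piece $f$ cannot be pseudo-Anosov. A periodic class that is the identity on an essential subsurface of negative Euler characteristic is trivial, so the piece is inert.

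(iii) Place the two supports in the interiors of $U'$ and $U''$. A complementary annulus of their union contains no complementary component of $U$. It would thus lie in $U'$ or in $U''$, contradicting the admissibility of one of the supports. So the union is admissible, and by (ii) we have $\supp(f'f'')=V'\sqcup V''$ with $V'\subset\supp f'$ and $V''\subset\supp f''$. By (i), $f'\in\Gamma(V')$ and $f''\in\Gamma(V'')$. Now (ii) gives the reverse inclusions.
\end{proof}

Put $k=\lfloor n/2\rfloor$. We call $\rho:\beta_n\to\Gamma_g$ \emph{local} if the supports of $\rho(\sigma_1),\rho(\sigma_3),\dots,\rho(\sigma_{2k-1})$ can be chosen pairwise disjoint with admissible union.

For $m\le k$, let
$$
H_m=\Z^m\rtimes\beta_m\ \subset\ \beta_{2m}\ \subset\ \beta_n
$$
be the cabling subgroup. Here $\Z^m$ is generated by $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$, and $\beta_m$ is embedded by doubling each strand. Conjugation by $H_m$ permutes these generators through the symmetric group $\mathfrak S_m$.

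\begin{thm}\label{local}
Let $n\ge32$ and let $\rho:\beta_n\to\Gamma_g$ be a homomorphism. Assume one of the following:
\begin{enumerate}
\item[(a)] $g\le(n-2)^2/24$;
\item[(b)] $\rho(\sigma_1)\in\Gamma(Y)$ for a subsurface $Y\cong\Sigma_{h,1}$ with $1\le h<g$ and $h\le(n-3)/12$.
\end{enumerate}
Then there is $z\in\Gamma_g$, centralising $\rho(\beta_n)$, such that $\sigma_i\mapsto z^{-1}\rho(\sigma_i)$ is local.
\end{thm}

\begin{proof}
Put $a_i=\rho(\sigma_{2i-1})$ for $1\le i\le k$, and let $A$ be the abelian group they generate. The multicurve $\CalC=\bigcup_i\crs(a_i)$ is invariant under $H_k$. In Steps 1--3, curves and pieces are those of $\CalC$. A suitable power of $a_i$ is trivial or pseudo-Anosov on each piece. We regard an $A$-orbit $O$ of pieces as a disconnected surface. Since $A$ is abelian, an element of $A$ acting trivially on one piece of $O$ acts trivially on all of them.

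\smallskip\emph{Step 1: counting.} We claim that there are fewer than $\binom k2$ curves and fewer than $\binom k2$ pieces, and that
\begin{equation}\label{count}
42\,|\chi(O)|<14k(k-1)<2^{k-4}
\end{equation}
for every orbit $O$ on which $A$ acts non-trivially. The second inequality holds because $k\ge16$.

In case (a) we have $3g-3<\binom k2$. There are at most $3g-3$ curves and $2g-2$ pieces, and $|\chi(O)|\le2g-2$. In case (b), each $a_i$ is supported in a copy of $Y$. So there are at most $k(3h-1)$ curves, and fewer than $3hk\le\binom k2$ pieces. If $a_i$ acts non-trivially on $O$, then $O\subset\supp a_i$, whence $|\chi(O)|\le2h-1$. This proves the claim.

For $k\ge9$, a subgroup of $\mathfrak S_k$ of index less than $\binom k2$ contains the alternating group $\Alt(I)$ of a subset $I$ with $|I|\ge k-1$ \cite[Theorem 5.2B]{DM}. Hence:
\begin{quote}
$(*)$ The stabiliser in $H_k$ of any $A$-orbit of curves or pieces maps onto a subgroup of $\mathfrak S_k$ containing some $\Alt(I)$ with $|I|\ge k-1$.
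\end{quote}

\emph{Step 2: types of pieces.} Let $O$ be an orbit of pieces, $I$ as in $(*)$, and $Q$ the image of $A$ in $\pi_0\Diff(O)$. We show that the $a_i$ with $i\in I$ have the same image in $Q$. We may assume $Q\ne1$.

The stabiliser in $Q$ of a piece $X\subset O$ embeds in $\pi_0\Diff(X)$. It is finite or centralises a pseudo-Anosov class, so it is virtually cyclic \cite{Iv}. Its torsion has order at most $42|\chi(X)|$, by Nielsen realisation \cite{Ke} and the Hurwitz bound. Thus $Q$ has rank at most one and torsion of order at most $42|\chi(O)|$. By \eqref{count}, $Q$ and all its subgroups are generated by at most $k-4$ elements.

Let $Q_0\subset Q$ be generated by the $a_ia_j^{-1}$ with $i,j\in I$. If $Q_0\neq1$, then $Q_0\otimes\F_p\ne0$ for some prime $p$. This is an $\Alt(I)$-equivariant quotient of $\{x\in\F_p^I:\sum x_i=0\}$, a module whose proper submodules consist of constant vectors. So its dimension is at least $|I|-2\ge k-3$, a contradiction.

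We say that the pieces of $O$ have \emph{type $0$} if all the $a_i$ act alike on $O$. Otherwise exactly one of them, say $a_l$, differs from the rest, and the pieces have \emph{type $l$}. Types are permuted equivariantly by $H_k$. No curve borders pieces of two different non-zero types $l,l'$: the stabiliser of its $A$-orbit would preserve $\{l,l'\}$, contrary to $(*)$.

\smallskip\emph{Step 3: types of curves.} If $f\in A$ acts trivially on the pieces on both sides of a curve $c$, it twists along $c$ by a well-defined integer $\tau_c(f)$. This is additive in $f$, depends only on the $A$-orbit of $c$, and is equivariant under $H_k$. Let $I$ be given by $(*)$ for the orbit of $c$. If $c$ borders a piece of type $l\ne0$, then $I$ must be the complement of $\{l\}$. So in all cases $\tau_c(a_ia_j^{-1})$ is defined for $i,j\in I$. Since some element of $\Alt(I)$ exchanges $i$ and $j$, this number equals its own negative, and so it is zero.

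Give $c$ type $0$ if it borders only pieces of type $0$ and all $\tau_c(a_ia_j^{-1})$ vanish. Otherwise $I$ omits one index $l$, and we give $c$ type $l$.

For $1\le l\le k$, let $U_l$ be the union of the pieces of type $l$ and the annuli around the curves of type $l$. The $U_l$ are disjoint. The complement of their union consists of pieces of type $0$ joined along annuli of type $0$, so the union is admissible. The element $a_ia_j^{-1}$ is trivial on every piece, and has no twist along any curve, of type other than $i$ or $j$. Therefore
$$
a_ia_j^{-1}\in\Gamma(U_i)\times\Gamma(U_j)\subset\prod_l\Gamma(U_l)\subset\Gamma_g .
$$
Let $b_i$ be its component in $\Gamma(U_i)$. This does not depend on $j\neq i$, because $a_ia_j^{-1}=(a_ia_l^{-1})(a_la_j^{-1})$. Hence $a_ia_j^{-1}=b_ib_j^{-1}$, and $z=b_i^{-1}a_i$ does not depend on $i$.

\smallskip\emph{Step 4: $z$ centralises the image.} Let $f$ be the image of an Artin generator. It commutes with all but at most two of the $a_i$; choose three distinct indices $i,j,l$ for which it does. By Lemma \ref{supports}(iii), $f$ preserves both $\supp b_i\sqcup\supp b_j$ and $\supp b_i\sqcup\supp b_l$. No two components of these three supports are isotopic, so $f$ preserves $\supp b_i$ and $\supp b_j$ separately. As $f$ commutes with $b_ib_j^{-1}$, Lemma \ref{supports}(i) shows that it commutes with $b_i$. Hence it commutes with $z$.

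So $\sigma_i\mapsto z^{-1}\rho(\sigma_i)$ is a homomorphism. It sends $\sigma_{2i-1}$ to $b_i\in\Gamma(U_i)$, and it is local by Lemma \ref{supports}.
\end{proof}

\section{Classifying spaces of braid groups}

The stable splitting of $B\beta_n$ is classical \cite{Sn,BP}. We need it to be realised by particular maps, so we derive it from F.~Cohen's calculations \cite[Part III]{CLM}.

Let $F_m$ be the space of $m$ ordered little discs in the unit disc, so that $BH_m=F_m\times_{\mathfrak S_m}(B\beta_2)^m$. Define spectra
$$
D_m=F_{m+}\wedge_{\mathfrak S_m}(\Sph^1)^{\wedge m}.
$$
Thus $D_0=\Sph$, $D_1=\Sph^1$ and $D_2=\Sigma^\infty\Sigma\R P^2$. As $B\beta_2=S^1$, we have $\Sigma^\infty B\beta_{2+}\simeq\Sph\vee\Sph^1$. Let $j:\Sph^1\to\Sigma^\infty B\beta_{2+}$ be the inclusion of the fibre of the projection to $\Sph$. Its extended powers are maps $j_m:D_m\to\Sigma^\infty BH_{m+}$. For $m\ge1$, the composite of $j_m$ with the projection to $\Sigma^\infty B\beta_{m+}$ is null, since it is the extended power of a null map.

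\begin{prop}\label{split}
The maps $j_m$, followed by the inclusions $H_m\subset\beta_n$, give an equivalence $\bigvee_{0\le m\le n/2}D_m\simeq\Sigma^\infty B\beta_{n+}$.
\end{prop}

\begin{proof}
Both spectra are finite, so it suffices to check this on $\F_p$-homology for every $p$. The $j_m$ assemble to the $E_2$-map from the free $E_2$-algebra $\bigvee_mD_m$ to $\Sigma^\infty(\coprod_nB\beta_n)_+$ which extends $j$. Let $y$ generate $H_1(D_1)$. By Cohen's theorem,
$$
R=H_*\Big(\bigvee_m D_m;\F_p\Big)=
\begin{cases}
\F_2[\,Q_1^iy: i\ge0\,]&\text{if } p=2,\\
\Lambda[\,\xi^iy:i\ge0\,]\otimes\F_p[\,\beta\xi^iy:i\ge1\,]&\text{if $p$ is odd},
\end{cases}
$$
where $Q_1$ and $\xi$ are the top operations and $\beta$ is the Bockstein. The same theorem gives $\bigoplus_nH_*(\beta_n;\F_p)=\F_p[x_0]\otimes R$, where $x_0$ generates $H_0(\beta_1)$ and $y$ now generates $H_1(\beta_2)$. Our map respects products and operations, and adding a strand is multiplication by $x_0$. The part with $n$ strands is therefore $\bigoplus_{m\le n/2}x_0^{n-2m}H_*(D_m)$.
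\end{proof}

Call a cohomology class \emph{constant} if it is pulled back from a point.

\begin{cor}\label{detect}
Let $\mathcal H^*$ be any generalised cohomology theory.
\begin{enumerate}
\item[(i)] Suppose that, for all $1\le m\le n/2$, the restriction of $x\in\mathcal H^*(B\beta_n)$ to $BH_m$ is pulled back along $H_m\to\beta_m$. Then $x$ is constant.
\item[(ii)] The restriction $\mathcal H^*(B\beta_{n+1})\to\mathcal H^*(B\beta_n)$ is onto.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), $x$ vanishes on each summand $D_m$ with $m\ge1$. Part (ii) holds because the splittings are compatible as $n$ grows.
\end{proof}

\section{Surface bundles over tori}

Let $\M=MTSO(2)$. A smooth bundle $E\to B$ of closed oriented surfaces, possibly with disconnected fibres, has a Madsen--Tillmann class $\alpha(E)\in\M^0(B)=[B,\Omega^\infty\M]$, see \cite{MT}. It is natural and is additive under disjoint union. If $E\to B'$ is such a bundle and $q:B'\to B$ is a finite covering, then
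\begin{equation}\label{transfer}
\alpha(E\to B)=q_!\,\alpha(E\to B'),
\end{equation}
where $q_!$ is the transfer. For $g\ge2$, a homomorphism $\rho:G\to\Gamma_{g,b}$ gives a bundle over $BG$ after capping off the boundary. We write $\alpha(\rho)$ for its class.

By Madsen and Weiss \cite{MW}, $\alpha$ induces an equivalence $B\Gamma_\infty^+\simeq\Omega_0^\infty\M$ after translation to the base component. By homological stability \cite{Ha,Bo,RW}, the map from $B\Gamma_{g,b}$ to its component of $\Omega^\infty\M$ is a homology isomorphism in degrees at most $(2g-2)/3$.

For a bundle $E$ with boundary, let $\widehat E$ be obtained by capping off with the disc bundle bounded by $\partial E$. Let $S_{\partial E}$ be the double of this disc bundle. If a closed bundle $E$ is the union of $E'$ and $E''$ along their common boundary, then
\begin{equation}\label{cut}
\alpha(E)=\alpha(\widehat E')+\alpha(\widehat E'')-\alpha(S_{\partial E'}).
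\end{equation}
Indeed, by \cite{GMTW}, $\Omega^\infty\M$ is the loop space of the classifying space of the oriented $2$-dimensional cobordism category, and $\alpha(E)$ is the family of loops given by the fibres. The bundles $E'$ and $E''$ give families of paths $e'$ from $\emptyset$ to $\partial E'$ and $e''$ back. The disc bundle gives such paths $d$ and $\bar d$. Now $e'e''\simeq(e'\bar d)(d\bar d)^{-1}(de'')$.

We have $\pi_1\M=0$, and $\pi_2\M=\Z$ is detected by the signature. The third homotopy group was computed by Ebert \cite{Eb}, who also studied its relation to algebraic $K$-theory. We use the following description. There is a cofibre sequence $\Sph^{-2}\to\M\to\Sigma^\infty\mathbb CP^\infty_+$. Let $\chi:\M\to\Sph$ be the second map followed by the projection. Then $\chi(E):=\chi(\alpha(E))\in\pi^0(B)$ is the Becker--Gottlieb Euler characteristic of $E$. Since $\pi_4^s=\pi_5^s=0$ and $\pi_3^s(\mathbb CP^\infty)=0$, the map $\chi$ induces
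$$
\pi_3\M\cong\pi_3^s=\Z/24 .
$$

\begin{prop}\label{torus}
For every bundle $E$ of closed oriented surfaces over the torus $T^3$, the class $\alpha(E)$ is constant.
\end{prop}

\begin{proof}
Let $s_i\in\pi^1(T^3)$ be the class of the $i$-th circle, and $s_I=\prod_{i\in I}s_i$. For any spectrum $\mathbf X$ we have $\mathbf X^0(T^3)=\bigoplus_{I\subset\{1,2,3\}}\pi_{|I|}\mathbf X\cdot s_I$. We call the coefficient of $s_1s_2s_3$ the top coefficient.

Suppose first that the fibre $\Sigma$ is connected. The coefficients of $\alpha(E)$ with $|I|=1$ vanish. Those with $|I|=2$ are detected by signatures of surface bundles over $T^2$. These are zero, since Meyer's signature cocycle \cite{Me} is bounded and $\Z^2$ is amenable.

For the top coefficient we use two facts. First, the unit $\pi_3^s\to K_3(\R)$ is injective, as in Quillen's letter \cite{Q}: the real $e$-invariant, which is injective on $\pi_3^s$, extends to $K_3(\R)$ because flat bundles have trivial real Pontryagin classes. Second, by the smooth index theorem of Dwyer, Weiss and Williams \cite{DWW}, the image of $\chi(E)$ in $K(\R)^0(T^3)$ is the alternating sum of the flat bundles $H_i(\Sigma;\R)$. So it is enough to show that the class of a real symplectic representation $V$ of $\Z^3$ has top coefficient zero. That class is the sum of the classes of the composition factors of $V$.

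A real character $\lambda=(a_1,a_2,a_3)$ has class $\prod_i(1+\{a_i\}s_i)$. Up to a universal sign, its top coefficient is the symbol $\theta(\lambda)=\{a_1,a_2,a_3\}$. For a complex character, regarded as a real representation of dimension two, it is $\theta(\lambda)=\operatorname{tr}\{a_1,a_2,a_3\}$, where $\operatorname{tr}:K_3(\mathbb C)\to K_3(\R)$ is the transfer. Symbols are trilinear, so $\theta(\lambda^{-1})=-\theta(\lambda)$ in both cases.

As $V$ is self-dual, the factors that are not self-dual cancel in pairs. A self-dual real character has $2\theta(\lambda)=0$, and it occurs with even multiplicity because $V$ is symplectic. There remain the unitary complex characters. For these $\theta(\lambda)=\theta(\bar\lambda)=-\theta(\lambda)$. Applying this to the unitary character $(\sqrt{a_1},a_2,a_3)$ gives
$$
\operatorname{tr}\{a_1,a_2,a_3\}=2\operatorname{tr}\{\sqrt{a_1},a_2,a_3\}=0 .
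$$
This settles the connected case.

In general, the components of the fibres form a finite covering of $T^3$ by $3$-tori. By \eqref{transfer} and the connected case, $\alpha(E)$ is a sum of classes $c\cdot q_!(1)$, with $c\in\pi_0\M$ and $q$ a connected covering. In suitable coordinates $q$ is a product of coverings of circles, so $q_!(1)=\prod_i(d_i+\epsilon_i\eta s_i)$ with integers $d_i,\epsilon_i$. Since $c\eta\in\pi_1\M=0$, the class $c\cdot q_!(1)$ is constant.
\end{proof}

\section{Local homomorphisms and the class $\alpha$}

Let $n\ge5$, let $\rho_0:\beta_n\to\Gamma_g$ be local, and let $z$ centralise its image. Define
$$
\tilde\rho:\beta_n\times\Z\longrightarrow\Gamma_g,\qquad \tilde\rho(x,i)=\rho_0(x)z^i,
$$
and put $U_i=\supp\rho_0(\sigma_{2i-1})$.

If a subgroup $G$ preserves an admissible subsurface $U$ up to isotopy, then the surface bundle over $BG$ contains a subbundle with fibre $U$. To construct it, choose fibrewise hyperbolic metrics, cut along the geodesics in the classes of $\partial U$, and adjust by thin collars. We also recall that if all components of $X$ have negative Euler characteristic, then $\Diff(X)$ has contractible components \cite{EE,ES}. An $X$-bundle is then determined by its monodromy.

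Let $\beta_{1,n-2}$ be the annular braid group, that is, the subgroup of $\beta_{n-1}$ whose permutations fix the first strand. Embed it in $\beta_n$ by doubling that strand, and set
$$
P=\langle\sigma_1\rangle\times\beta_{1,n-2}\times\Z\ \subset\ \beta_n\times\Z .
$$
This group centralises $\sigma_1$, so it preserves $U_1$. By Kent and Peifer \cite{KP}, $\beta_{1,n-2}=N\rtimes\langle r\rangle$. Here $N$ is the Artin group of type $\tilde A_{n-3}$ on generators $t_1=\sigma_3,t_2,\dots,t_{n-2}$, and conjugation by $r$ permutes the $t_j$ cyclically. In particular $P/N\cong\Z^3$.

\begin{lem}\label{pullback}
The $U_1$-bundle over $BP$ is pulled back from $B(P/N)=T^3$.
\end{lem}

\begin{proof}
Each $t_j$ is conjugate to $\sigma_3$ in $P$. Hence the support of $\tilde\rho(t_j)$ is disjoint from $U_1$, and their union is admissible. So $N$ has trivial monodromy on the components of $U_1$ of negative Euler characteristic, which proves the claim for them.

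An annulus needs more care, since its diffeomorphism group has non-contractible components. Let $c$ be the core of an annular component, and $P_c\supset N$ its stabiliser, which has finite index in $P$. It suffices to show that the annulus bundle over $BP_c$ is pulled back from $B(P_c/N)$. This bundle is determined by its bundle of core circles. That in turn is determined by the extension
$$
1\longrightarrow\langle\gamma\rangle\longrightarrow\tilde P_c\longrightarrow P_c\longrightarrow1
$$
given by the fundamental group of its total space. Here $\gamma\in\pi_1S$ represents $c$, and $\tilde P_c$ consists of the pairs $(x,\varphi)$ with $x\in P_c$ and $\varphi$ an automorphism of $\pi_1S$ which represents $\tilde\rho(x)$ and preserves $\langle\gamma\rangle$. We construct a homomorphic section over $N$ with normal image $\tilde N$. The extension is then pulled back from the extension $\tilde P_c/\tilde N$ of $P_c/N$, as required.

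Let $t$ be a conjugate of $\sigma_3$ in $P$. The two fixed points of $\gamma$ divide the circle at infinity of $\pi_1S$ into two open arcs. Call a lift $(t,\varphi)$ \emph{preferred} if $\varphi$ has a fixed point in one of these arcs. By admissibility, $c$ is a non-peripheral curve in an inert piece $Y$ of $\tilde\rho(t)$. So there is a lift $\varphi$ that is the identity on $\pi_1Y$, with base point on $c$. It commutes with $\gamma$ and fixes the limit set of $\pi_1Y$, which meets both arcs. Every other lift is $\gamma^i\varphi$ with $i\ne0$. This has translation number $i$ relative to $\gamma$ on each arc, and so has no fixed point there. Thus $t$ has exactly one preferred lift $\tilde t$.

By uniqueness, conjugation in $\tilde P_c$ takes preferred lifts to preferred lifts. Each Artin relation of $N$ can be written as $wt_iw^{-1}=t_j$ for a word $w$ in the generators. So the $\tilde t_j$ satisfy these relations and define a section. Its image $\tilde N$ is normal, because $\tilde P_c$ is generated by $\tilde N$ together with the lifts of those elements of $\langle\sigma_1\rangle\times\langle r\rangle\times\Z$ that lie in $P_c$, and these permute the $\tilde t_j$.
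\end{proof}

\begin{thm}\label{constant}
The class $\alpha(\tilde\rho)\in\M^0(B\beta_n\times S^1)$ is constant.
\end{thm}

\begin{proof}
Fix $1\le m\le n/2$ and restrict to $G=H_m\times\Z$. This group permutes $U_1,\dots,U_m$ through $\mathfrak S_m$. Their union is admissible; let $W$ be the closure of its complement. Let $G_1\subset G$ be the stabiliser of the index $1$, and $q:BG_1\to BG$ the corresponding covering. Denote subbundles by the names of their fibres. Then \eqref{transfer} and \eqref{cut} give
$$
\alpha(\tilde\rho)|_{BG}=\alpha(\widehat W)+q_!\big(\alpha(\widehat U_1)-\alpha(S_{\partial U_1})\big).
$$

We have $G_1\subset P$. By Lemma \ref{pullback} and Proposition \ref{torus}, the class in brackets is constant. The covering $q$ is pulled back from $B\beta_m$, and hence so is the transfer of a constant class.

The components of $W$ have negative Euler characteristic, and $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$ act trivially on $W$. So the $W$-bundle is pulled back from $B(\beta_m\times\Z)$.

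Thus $\alpha(\tilde\rho)|_{BG}$ is pulled back from $B\beta_m\times S^1$. Apply Corollary \ref{detect}(i) to the theory $\mathcal H^*(X)=\M^*(X\times S^1)$. It shows that $\alpha(\tilde\rho)$ is pulled back from $S^1$. As $\pi_1\M=0$, it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
After capping off the boundary we may assume $b=0$. By Theorem \ref{local}(a), $\rho$ is the composite of some $\tilde\rho$ as above with the homomorphism $\beta_n\to\beta_n\times\Z$ given by the identity and the exponent sum. So $\alpha(\rho)$ is constant by Theorem \ref{constant}. The statement about homology follows from the stability range recalled in Section 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $h\ge1$ with $\rho(\sigma_1)\in\Gamma_{h,1}$. Given $n\ge\max(32,12h+3)$, choose $g>h$ with $\rho(\beta_n)\subset\Gamma_{g,1}$. Then $\beta_n\to\Gamma_g$ satisfies hypothesis (b) of Theorem \ref{local}, and its class is constant by Theorem \ref{constant}. Hence the element of $\widetilde\M^0(B\beta_\infty)$ defined by $B\beta_\infty\to B\Gamma_\infty^+\simeq\Omega_0^\infty\M$ vanishes on every $B\beta_n$. By Corollary \ref{detect}(ii), $\lim^1\widetilde\M^{-1}(B\beta_n)=0$. So the element is zero.
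\end{proof}

Since $B\beta_n$ has the homotopy type of a complex of dimension $n-1$, Theorem \ref{finite} also gives a statement with no restriction on the degree.

\begin{cor}
If $n\ge40$ and $(3n-1)/2\le g\le(n-2)^2/24$, then every homomorphism $\beta_n\to\Gamma_{g,b}$ induces zero on homology with constant coefficients in all positive degrees.
\end{cor}

\section{Appendix: A geometrically defined counterexample}

Here we prove Theorem \ref{sharp}. The idea is to attach one sphere for each pair of strands, and to let the braid group rotate it through a dihedral group.

Let $\mu:\beta_n\to H_n\subset\beta_{2n}$ send $\sigma_i$ to the crossing of the cables $i$ and $i+1$, multiplied by a half twist of cable $i$. This injective homomorphism is one of the twisted cablings of Chen, Kordek and Margalit \cite{CKM}. Label the two strands of cable $i$ by the vectors $\pm e_i\in\R^n$. Then $\beta_n$ acts on $\R^n$ by signed permutations, and $\sigma_i$ is a quarter turn in the plane of $e_i$ and $e_{i+1}$.

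Over $B\beta_n$, the map $\mu$ gives a family of $2n$ little discs in the interior of the unit disc. Inside the disc labelled $v$, place a scaled copy of this configuration with the discs labelled $\pm v$ left out. We obtain $8\binom n2$ parametrised discs, labelled by the ordered pairs $(v,w)$ of orthogonal signed basis vectors. These labels form a finite covering $\Omega$ of $B\beta_n$.

For a pair $\{i,j\}$, let $L_{ij}$ be the plane spanned by $e_i,e_j$, and put $V_{ij}=L_{ij}\oplus\Lambda^2L_{ij}$. These spaces form an oriented flat bundle $V$ of rank $3$ over the covering $q:B'\to B\beta_n$ of unordered pairs. The eight labels $(v,w)$ in $L_{ij}$ give eight oriented frames $(v,w,v\wedge w)$ of $V_{ij}$, which differ by a dihedral subgroup of $SO(3)$. Fix a parametrised disc in $S^2$ whose eight translates under this subgroup are disjoint. Each frame then determines a parametrised disc in the unit sphere $S(V_{ij})$.

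Take the connected sum of the unit disc with all the spheres $S(V_{ij})$, along the discs with equal labels. The result is a bundle with fibre $\Sigma_{g,1}$, $g=7\binom n2$, and trivialised boundary. Let $\psi:\beta_n\to\Gamma_{g,1}$ be its monodromy. It is injective, because its action on the outer disc with $2n$ holes is $\mu$. Write $\iota=\alpha(S^2)\in\pi_0\M$, so that $\chi(\iota)=2$, and write $[\Omega]\in\pi^0(B\beta_n)$ for the transfer of $1$ along $\Omega$. By \eqref{transfer} and \eqref{cut},
\begin{equation}\label{example}
\alpha(\psi)=\iota+q_!\big(\alpha(S(V))-\iota\big)+\iota\cdot\big(q_!(1)-[\Omega]\big).
\end{equation}

To detect this class we define an invariant in degree three. A class $x\in\pi^0(B)$, translated to have degree one, is a map from $B$ to the space $SG$ of stable self-equivalences of degree one of the sphere. It defines a stable spherical fibration over $\Sigma B$. Let $u(x)\in H^3(B;\F_2)$ be the desuspension of its fourth Stiefel--Whitney class. For $a\in\M^0(B)$ put $u(a)=u(\chi(a))$.

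The space $\Omega_0^\infty\M$ is simply connected. So its cohomology in degree three agrees with that of the $1$-connected cover of the spectrum $\M$. Hence $u$ is additive on $\M^0(B)$, and it commutes with transfers of classes that vanish at each point.

\begin{lem}\label{w3}
For an oriented rank $3$ bundle $V$ with finite structure group, $u(\chi(S(V)))=w_3(V)$.
\end{lem}

\begin{proof}
Let $d(V)\in\pi^0(B)$ be the class of the fibrewise map $-1$ on the one-point compactification of $V$. Then $\chi(S(V))=1-d(V)$. This identity already holds in the Burnside ring of the structure group, since both sides have mark $1-(-1)^{\dim V^K}$ at a subgroup $K$.

Thus the translate of $\chi(S(V))$ of degree one is $d(V')$, where $V'=V\oplus\R$. Pulled back to $S^1\times B$, the associated spherical fibration is that of $V'\otimes\ell-V'$, with $\ell$ the M\"obius bundle. Let $s=w_1(\ell)$ and let $v_i$ be the Stiefel--Whitney roots of $V'$. The total Stiefel--Whitney class is
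$$
\prod_i\frac{1+v_i+s}{1+v_i}=1+s\sum_i\frac1{1+v_i}.
$$
Its term of degree four is $s\sum v_i^3=s\,(w_1^3+w_1w_2+w_3)(V)=s\,w_3(V)$.
\end{proof}

\begin{lem}\label{exponent}
The reduced groups $\tilde\pi^0(B\beta_4)$ and $\tilde\pi^0(B\beta_4\times B\beta_4)$ are killed by $2$.
\end{lem}

\begin{proof}
By Proposition \ref{split}, the two spaces are stably wedges of copies of $\Sph^1$, $\Sph^2$, $D_2$, $\Sigma D_2$ and $D_2\wedge D_2$. The claim is clear for $\Sph^1$ and $\Sph^2$. The spectrum $D_2$ has a $3$-cell attached to $\Sph^2$ by degree $2$, and twice its identity is the composite $D_2\to\Sph^3\xrightarrow{\eta}\Sph^2\to D_2$. So twice any element of $\pi^0(D_2)$ is a multiple of $\eta^3=12\nu$ on the top cell, and this is zero there. Finally, as $\pi_4^s=\pi_5^s=0$, the group $\pi^0(\Sigma D_2)$ is the $2$-torsion of $\pi_3^s$, and $\pi^0(D_2\wedge D_2)$ is a quotient of $\pi_6^s=\Z/2$.
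\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Restrict to $\beta_4\subset\beta_n$. By Lemma \ref{exponent}, $\chi$ takes the last term of \eqref{example} to a constant. Therefore
$$
u(\alpha(\psi))=q_!\,w_3(V)=Sq^1q_!\,w_2(V)\ \in H^3(\beta_4;\F_2).
$$
We evaluate $q_!w_2(V)$ on the torus $B\langle\sigma_1,\sigma_3\rangle$, by summing over the orbits of pairs.

If a pair misses $\{1,2\}$ or $\{3,4\}$, then $\sigma_1$ or $\sigma_3$ fixes it and acts trivially on its $V_{ij}$. On that orbit $V$ is pulled back from a circle, and the contribution is zero. The four remaining pairs form one orbit, with stabiliser $\langle\sigma_1^2,\sigma_3^2\rangle$. These generators act on $V_{13}$ as $\operatorname{diag}(-1,1,-1)$ and $\operatorname{diag}(1,-1,-1)$, so $w_2(V)$ is the non-zero class of the covering torus. Hence $q_!w_2(V)\ne0$.

By Proposition \ref{split}, $Sq^1:H^2(\beta_4;\F_2)\to H^3(\beta_4;\F_2)$ is an isomorphism. So $u(\alpha(\psi))\ne0$. Let $x$ generate $H_3(\beta_4;\F_2)$, and let $f:B\beta_4\to Q_0S^0$ represent the reduced class of $\chi(\alpha(\psi))$. We have shown that $f_*(x)\ne0$. As $f$ factors through $B\Gamma_\infty^+$, the first assertion follows.

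Now let $n\ge8$ and restrict to $\beta_4\times\beta_4\subset\beta_8$. Again $\chi$ takes the last term of \eqref{example} to a constant. Consider the pairs with one element in each of the blocks $\{1,\dots,4\}$ and $\{5,\dots,8\}$. On their stabiliser, the signs of $e_i$ and $e_j$ are the reductions mod $2$ of two integer-valued homomorphisms, which count half twists of the two cables. So $S(V)$ is pulled back from $T^2$, and by Proposition \ref{torus} these pairs contribute nothing to the middle term of \eqref{example}. Every other orbit of pairs misses one of the blocks, and contributes a class pulled back from one factor.

The two factors are conjugate in $\beta_n$. It follows that the reduced class of $\chi(\alpha(\psi))$ on $B\beta_4\times B\beta_4$ is $f\circ\mathrm{pr}_1+f\circ\mathrm{pr}_2$. So the product $x^2\in H_6(\beta_8;\F_2)$ is mapped to $f_*(x)^2$. This is non-zero because $H_*(Q_0S^0;\F_2)$ is a polynomial algebra \cite{CLM}. Finally, $x^2$ is the Bockstein of $Q_1x\in H_7(\beta_8;\F_2)$ \cite[Part III]{CLM}. It is therefore the reduction of an integral class, whose image in $H_6(\Gamma_\infty;\Z)$ is non-zero.
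\end{proof}

For large $n$, Theorems \ref{finite} and \ref{sharp} place the least genus admitting a stably non-trivial homomorphism between about $n^2/24$ and $7n^2/2$. We have not determined the correct constant.

\end{document}
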